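# An entropy inequality for the Riccati equation and the absolutely continuous spectrum of generalized indefinite strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eckhardt and Kostenko proved that the essential and absolutely continuous spectra of two model strings are stable under square integrable perturbations. They deduced the corresponding result for the isospectral problem of the conservative Camassa–Holm flow. We give one short proof of these theorems in full generality. An algebraic identity shows that the relative entropy of the Weyl function is bounded, at every point of the upper half-plane, by the imaginary part of an explicit analytic function. Fatou's theorem then gives the absolutely continuous spectrum. The proof uses no trace formula and no approximation of the coefficients.

## 1. Introduction

### Setting

Let $w\in L^2_{\rm loc}[0,\infty)$ be real, and let $\omega$ be the distribution $\omega(h)=-\int wh'\,dx$. Let $\upsilon$ be a non-negative, locally finite Borel measure on $[0,\infty)$. The *generalized indefinite string* $(\infty,\omega,\upsilon)$ is the spectral problem
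$$-f''=z\,\omega f+z^2\upsilon f. \tag{1}$$
A solution is a function $f\in H^1_{\rm loc}[0,\infty)$ such that, for some constant denoted by $f'(0-)$,
$$f'(0-)h(0)+\int f'h'\,dx=z\,\omega(fh)+z^2\int fh\,d\upsilon$$
for all compactly supported $h\in H^1[0,\infty)$.

Let $\dot H^1_0$ be the space of $f\in H^1_{\rm loc}[0,\infty)$ with $f(0)=0$ and finite norm $\|f'\|_{L^2}$. The string defines a linear relation $T$ in $\mathcal H=\dot H^1_0\times L^2(\upsilon)$. A pair $(\mathbf f,\mathbf g)$ belongs to $T$ if $f_2=g_1$ holds $\upsilon$-a.e. and
$$\int f_1'h'\,dx=\omega(g_1h)+\int g_2h\,d\upsilon \tag{2}$$
for all compactly supported $h\in\dot H^1_0$.

From the theory of strings we use only the construction of the spectral measure [4, Theorem 4.1, Lemmas 4.2 and 5.1, Theorem 5.8], which holds for every string.

**(S)** For non-real $z$, equation (1) has a non-trivial solution $\psi$, unique up to a factor, with $\psi'\in L^2$ and $\psi\in L^2(\upsilon)$. This is the *Weyl solution*. The *Weyl function*
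$$m(z)=\frac{\psi'(0-)}{z\psi(0)}$$
is well defined and satisfies $m(\bar z)=\overline{m(z)}$. It is a Herglotz function, that is, analytic with $\operatorname{Im}m\ge0$ on the upper half-plane $\mathbb C_+$. The relation $T$ is self-adjoint. Its operator part is unitarily equivalent to multiplication by $\lambda$ in $L^2(\mu)$, where $\mu$ is the measure in the Herglotz representation of $m$.

We also use the classical theorems of Fatou and Stieltjes; see [12, Chapter 3].

**(H)** A Herglotz function has finite boundary values at $\lambda+i0$ for almost every $\lambda\in\mathbb R$. Their imaginary part is a.e. $\pi$ times the density of the absolutely continuous part of its measure. The measure vanishes on any open interval to which the function extends continuously with real values.

### The theorems

Fix $\kappa\ge0$, $\eta>0$ and $c\in\mathbb R$, and put
$$s(x)=1+2\kappa x,\qquad w_0(x)=c+\frac{\eta x}{s(x)},\qquad \Sigma=[\kappa^2/\eta,\infty).$$

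**Theorem 1** (Eckhardt–Kostenko). *Suppose that*
$$\int_0^\infty (w-w_0)^2s\,dx+\int_{[0,\infty)}s\,d\upsilon<\infty. \tag{3}$$
*Then the essential spectrum of $T$ is $\Sigma$. The absolutely continuous spectrum is essentially supported on $\Sigma$, that is, $d\mu_{\rm ac}/d\lambda>0$ a.e. on $\Sigma$.*

The case $\kappa=0$ is [5, Theorem 3.1]. The case $\kappa=\sqrt\alpha>0$ is [5, Theorem 3.2]. The weight there is $x$ instead of $s$, which gives the same condition because $w\in L^2_{\rm loc}$ and $\upsilon$ is locally finite.

**Theorem 2** ([5, Theorem 1.1]). *Let $u$ be real with $u-1\in H^1(\mathbb R)$, and let $\upsilon$ be a finite non-negative Borel measure on $\mathbb R$. Then the essential spectrum of*
$$-f''+\tfrac14f=z(u-u'')f+z^2\upsilon f$$
*is $[1/4,\infty)$. The absolutely continuous spectrum has multiplicity two and is essentially supported on $[1/4,\infty)$.*

### Previous proofs

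The proof in [5] follows Deift and Killip [2], and treats $\kappa=0$ and $\kappa>0$ separately. For a dense class of strings, it computes two or three spectral derivatives of a reciprocal transmission coefficient. Comparing these with a Nevanlinna factorization gives trace formulas. An interlacing argument then gives Lieb–Thirring bounds. The general case follows by approximation, using Jensen's inequality and the continuous dependence of $m$ on the string.

Eckhardt, Kostenko and Kukuljan [7] treated two further models in the same way. For $\kappa>0$, the strongest result I know is [6, Theorem I]. It characterizes the Weyl functions of the strings satisfying (3), in the manner of Killip and Simon [9]. Its proof also rests on trace formulas and continuous dependence. I know of no proof of Theorem 1 that avoids them.

### What is new

For $z\in\Omega=\mathbb C\setminus\Sigma$, put
$$k=\sqrt{\eta z-\kappa^2}\quad(\operatorname{Im}k>0),\qquad n_0=\frac{\eta}{\kappa-ik},\qquad v_0=\operatorname{Im}n_0 .$$
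The functions $k$ and $n_0$ are analytic on $\Omega$, and
$$zn_0=\kappa+ik,\qquad \eta-2\kappa n_0+zn_0^2=0. \tag{4}$$
Since $v_0=\eta\operatorname{Re}k/|\kappa-ik|^2$, we have
$$v_0>0\ \text{ on }\mathbb C_+,\qquad v_0(\lambda+i0)=\frac{\sqrt{\eta\lambda-\kappa^2}}{\lambda}>0\ \text{ for }\lambda>\kappa^2/\eta. \tag{5}$$

The new ingredient is the following pointwise inequality.

**Proposition 3.** *Assume (3). Then*
$$F(z)=z\left[\int_0^\infty\Big(\frac{\psi'}{z\psi}-\frac{n_0}{s}\Big)^2s\,dx+\int_{[0,\infty)}s\,d\upsilon\right]$$
*is well defined and analytic on $\mathbb C_+$, and*
$$\operatorname{Im}F\ \ge\ \operatorname{Im}m-v_0-v_0\log\frac{\operatorname{Im}m}{v_0}\ \ge\ 0\qquad\text{on }\mathbb C_+. \tag{6}$$

The integrand of $F$ is a square rather than a squared modulus, and this is what makes $F$ analytic. By (6), $F$ is a Herglotz function. Its boundary values are therefore finite a.e., which prevents $\operatorname{Im}m$ from tending to zero on a subset of $\Sigma$ of positive measure.

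The proof of Theorem 1 thus consists of one contraction argument (Section 3) and one algebraic identity (Section 4). It works directly with the given string and treats all $\kappa\ge0$ together. It needs no scattering coefficients, factorization, expansion in $z$, eigenvalue estimates or convergence of spectral measures. Section 5 deduces Theorem 2. Section 6 shows that the same proof gives the two string theorems of [7], in a more general form.

**Credit for ideas.** Relative entropy was brought into this subject by Killip and Simon [9]. Differentiating $\log\operatorname{Im}m$ along the Riccati flow is a device of Kotani [10], and Bessonov and Denisov [1] differentiate an entropy function along a canonical system. Denisov [3] obtains absolutely continuous spectrum from estimates on solutions at complex energies. Integrals of Riccati solutions go back to Miura, Gardner and Kruskal [11] as generating functions of conservation laws. Identity (13) below is the algebra behind the discrete Picone identity. The change of variables in Section 5 is that of [5, Section 7].

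## 2. The Riccati equation

Functions of locally bounded variation are taken left-continuous, so that $g(b)-g(a)=\int_{[a,b)}dg$. Consider the system
$$f'=z(g-wf),\qquad dg=wf'\,dx-zf\,d\upsilon, \tag{7}$$
where $f$ is locally absolutely continuous and $g$ is locally of bounded variation.

If (7) holds on $[0,\infty)$, then $f$ solves (1) with $f'(0-)=zg(0)$. Indeed $f'\in L^2_{\rm loc}$, and integration by parts gives
$$\int f'h'\,dx=-zg(0)h(0)-z\int h\,dg-z\int wfh'\,dx=-zg(0)h(0)+z\,\omega(fh)+z^2\int fh\,d\upsilon .$$

Put $V(x)=\upsilon([0,x))$, $W=w+zV$ and $G=g+zVf$. Then (7) becomes
$$f'=z(G-Wf),\qquad G'=zW(G-Wf).$$
This is an ordinary linear system whose coefficients are locally integrable in $x$ and polynomial in $z$. So the values of $(f,g)$ at any one point determine a solution on $[0,\infty)$. If these values are analytic in $z$, then so is the solution, and $f$ and $G$ are jointly continuous in $(z,x)$.

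Where $f\ne0$, the substitution $M=g/f$ turns (7) into the equivalent pair
$$f'=z(M-w)f,\qquad -dM=z(M-w)^2dx+z\,d\upsilon .$$
We pass to the variable $t=\int_0^x d\xi/s(\xi)$, which also ranges over $[0,\infty)$. Then $s=e^{2\kappa t}$, $dx=s\,dt$ and $s\,dw_0=\eta\,dt$. Put
$$n=s(M-w_0),\qquad q=s(w-w_0),\qquad d\nu=s\,d\upsilon,$$
all regarded as functions or measures in $t$. Hypothesis (3) says exactly that **$q\in L^2(dt)$ and $\nu$ is finite**. The pair of equations becomes
$$\frac{df}{dt}=z(n-q)f,\qquad -dn=\big[\eta-2\kappa n+z(n-q)^2\big]dt+z\,d\nu. \tag{8}$$
By (4), the constant $n_0$ solves the second equation when $q=0$ and $\nu=0$. In general we write
$$p=n-q-n_0 .$$

## 3. The Weyl solution

**Lemma 4.** *Assume (3), and let $D$ be an open disc with closure in $\Omega$. There are $t_0\ge0$ and a solution $(f,g)$ of (7) on $[0,\infty)$, analytic in $z\in D$, with the following properties.*

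1. *$f\ne0$ for $t\ge t_0$, and $n(t)\to n_0$ as $t\to\infty$.*
2. *$z\mapsto p$ is an analytic map from $D$ to $L^2([t_0,\infty),dt)$.*
3. *For non-real $z\in D$, the function $f$ is the Weyl solution.*

*Proof.* By (4), the second equation in (8) reads, for $\delta=n-n_0=p+q$,
$$-d\delta=2ik\,\delta\,dt+z\big[d\nu+(p^2-2n_0q)\,dt\big]. \tag{9}$$
Identify a function $\varphi$ with the measure $\varphi\,dt$, and define
$$K\sigma(t)=\int_{[t,\infty)}e^{2ik(\tau-t)}\,d\sigma(\tau).$$
Then $-d(K\sigma)=2ik\,K\sigma\,dt+d\sigma$. So we look for $p\in L^2(I)$, where $I=[t_0,\infty)$, such that
$$p=b+zK(p^2),\qquad b=-q+zK(\nu-2n_0q). \tag{10}$$

On $D$ we have $\operatorname{Im}k\ge\varepsilon$ for some $\varepsilon>0$. Hence the kernel $e^{2ik\tau}$ is a bounded analytic function of $z\in D$ with values in $L^1\cap L^2(0,\infty)$. By Young's inequality, $K$ maps both $L^2(I)$ and the finite measures on $I$ into $L^2(I)$, with bounds independent of $z$ and $t_0$. Therefore
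$$\|zK(p_1^2-p_2^2)\|_2\le C\,\|p_1+p_2\|_2\,\|p_1-p_2\|_2$$
with $C$ independent of $z$ and $t_0$. We can also fix $t_0$ so large that $\|b\|_{L^2(I)}\le1/(8C)$ for all $z\in D$.

The map $p\mapsto b+zK(p^2)$ then sends the ball $\|p\|_2\le1/(4C)$ into itself and has Lipschitz constant at most $1/2$ there. Its iterates starting from $0$ are analytic in $z$ and converge uniformly on $D$. Their limit $p$ is analytic in $z$ and solves (10).

Define $\delta=zK(\nu-2n_0q+p^2)$ at every point of $I$. Then $\delta=p+q$ a.e., $\delta$ solves (9), and $\delta(t_0)$ is analytic in $z$. Moreover $\delta(t)\to0$ as $t\to\infty$, because
$$|K\sigma(t)|\le|\sigma|([t,\infty)),\qquad |Kq(t)|\le(4\varepsilon)^{-1/2}\|q\|_{L^2(t,\infty)}.$$
On $I$, put
$$n=n_0+\delta,\qquad f=\exp\Big(z\int_{t_0}^t(n_0+p)\,d\tau\Big),\qquad g=(w_0+n/s)f .$$
These satisfy (8), and hence (7). Extend $(f,g)$ to $[0,\infty)$ by solving (7). The extension is analytic in $z$, and properties 1 and 2 hold.

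Finally, $\operatorname{Re}(zn_0)\le\kappa-\varepsilon$ by (4), and $\int_{t_0}^tp\,d\tau=O(\sqrt t)$ by Cauchy–Schwarz. Hence $|f|^2/s=O(e^{-\varepsilon t})$. It follows that the integrals over $t\ge t_0$,
$$\int|f'|^2dx=|z|^2\int|n_0+p|^2\,\frac{|f|^2}{s}\,dt,\qquad \int|f|^2d\upsilon=\int\frac{|f|^2}{s}\,d\nu,$$
are finite. This proves property 3. ∎

## 4. The entropy inequality

*Proof of Proposition 3.* Apply Lemma 4 to a disc $D$ with closure in $\mathbb C_+$. Let $z\in D$ and $y=\operatorname{Im}z$.

**Step 1: $F$ is well defined and analytic.** By (7),
$$d\operatorname{Im}(g\bar f)=-y\big(|f'/z|^2dx+|f|^2d\upsilon\big)\le0 .$$
For large $t$, the quantity $\operatorname{Im}(g\bar f)=|f|^2\operatorname{Im}n/s$ is positive, because $\operatorname{Im}n\to v_0>0$. Since it is non-increasing, it is positive everywhere.

Thus $f$ has no zeros, and (8) holds on all of $[0,\infty)$. The function $v=\operatorname{Im}n$ is positive and bounded away from zero on bounded intervals. Since $n(0)=m-c$,
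$$v(0)=\operatorname{Im}m,\qquad \lim_{t\to\infty}v(t)=v_0 .$$

By (8) we have $p=s\psi'/(z\psi)-n_0$, so
$$F(z)=z\Big[\int_0^\infty p^2\,dt+\nu([0,\infty))\Big]. \tag{11}$$
The integral over $[t_0,\infty)$ is analytic on $D$ by Lemma 4. The integral over $[0,t_0]$ is analytic too, since there $q\in L^2$, while $n$ is analytic in $z$ and bounded locally uniformly in $z$.

**Step 2: a pointwise inequality.** Let
$$\Phi(\xi)=\xi-v_0-v_0\log(\xi/v_0),\qquad \xi>0 .$$
This function is convex and non-negative, with $\Phi(v_0)=0$ and $\Phi'(\xi)=(\xi-v_0)/\xi\le1$.

Put $N=n-q$, so that $\operatorname{Im}N=v$ and $p=N-n_0$. The imaginary part of (4) gives $2\kappa=\operatorname{Im}(zn_0^2)/v_0$. So the imaginary part of (8) is
$$-dv=\gamma\,dt+y\,d\nu,\qquad \gamma=v\operatorname{Im}\Big[z\Big(\frac{N^2}{v}-\frac{n_0^2}{v_0}\Big)\Big]. \tag{12}$$
Expanding both sides verifies the identity
$$(N-n_0)^2=(v-v_0)\Big(\frac{N^2}{v}-\frac{n_0^2}{v_0}\Big)+vv_0\Big(\frac Nv-\frac{n_0}{v_0}\Big)^2. \tag{13}$$
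Both $N/v$ and $n_0/v_0$ have imaginary part $1$. Their difference is therefore real, and **the last term in (13) is non-negative**. Multiplying (13) by $z$ and taking imaginary parts gives
$$\operatorname{Im}(zp^2)\ge\Phi'(v)\,\gamma. \tag{14}$$

**Step 3: integration.** For every $R>0$,
$$\Phi(v(0))-\Phi(v(R))\le-\int_{[0,R)}\Phi'(v)\,dv. \tag{15}$$
For continuous $v$ this is the chain rule. In general, sum the convexity inequalities
$$\Phi(v(\tau_j))-\Phi(v(\tau_{j+1}))\le\Phi'(v(\tau_j))\big(v(\tau_j)-v(\tau_{j+1})\big)$$
over a partition of $[0,R]$, and let the mesh tend to zero. Left-continuity of $v$ and dominated convergence give (15).

By (12), (14) and $\Phi'\le1$, the right side of (15) is at most
$$\int_0^R\operatorname{Im}(zp^2)\,dt+y\,\nu([0,R)).$$
Letting $R\to\infty$ and using (11), we obtain $\Phi(\operatorname{Im}m)\le\operatorname{Im}F$. This is (6). ∎

*Proof of Theorem 1.* Let $D$ be a disc with closure in $\Omega$. By Lemma 4, $m=g(0)/f(0)$ at the non-real points of $D$, and this quotient is meromorphic on $D$. So $m$ extends meromorphically to $\Omega$. By symmetry, the extension is real on $\mathbb R\setminus\Sigma$ away from its poles. By (H), the support of $\mu$ is discrete in $\mathbb R\setminus\Sigma$. Hence $\sigma_{\rm ess}(T)\subseteq\Sigma$.

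By Proposition 3, $F$ is a Herglotz function. So for almost every $\lambda>\kappa^2/\eta$, both $F(\lambda+i0)$ and $m(\lambda+i0)$ exist and are finite. If $\operatorname{Im}m(\lambda+i0)=0$ at such a point, then by (5) the middle term of (6) tends to $+\infty$, while $\operatorname{Im}F$ stays bounded. This is impossible. Therefore
$$\pi\,\frac{d\mu_{\rm ac}}{d\lambda}=\operatorname{Im}m(\lambda+i0)>0\quad\text{for a.e. }\lambda\in\Sigma .$$
In particular $\Sigma\subseteq\sigma_{\rm ess}(T)$. ∎

## 5. The Camassa–Holm problem

The passage from the half-line to the line is a standard decoupling argument, which is only indicated in [5]. We give the details.

*Proof of Theorem 2.* In this section the variable on the line is $t$, and primes denote $d/dt$. The spectral problem is realized in $\mathcal K=H^1(\mathbb R)\times L^2(\upsilon)$, with
$$\|\mathbf f\|^2=\int\big(|f_1'|^2+\tfrac14|f_1|^2\big)dt+\int|f_2|^2d\upsilon .$$
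Its linear relation consists of the pairs $(\mathbf f,\mathbf g)$ such that
$$-f_1''+\tfrac14f_1=(u-u'')g_1+\upsilon g_2$$
as distributions and $f_2=g_1$ holds $\upsilon$-a.e. Equivalently, $\mathbf f=A\mathbf g$, where
$$\langle A\mathbf g,\mathbf h\rangle=\int\big(u\,g_1\bar h_1+u'\,(g_1\bar h_1)'\big)dt+\int\big(g_2\bar h_1+g_1\bar h_2\big)d\upsilon .$$
This Hermitian form is bounded, because $u\in L^\infty$, $u'\in L^2$, $H^1\subset L^\infty$ and $\upsilon$ is finite. So $A$ is bounded and self-adjoint, and the relation is $A^{-1}$.

**Decoupling.** The subspace $\{f_1(0)=0\}$ has codimension one. It is the orthogonal sum of
$$\mathcal K_+=H^1_0(0,\infty)\times L^2([0,\infty);\upsilon),\qquad \mathcal K_-=H^1_0(-\infty,0)\times L^2((-\infty,0);\upsilon).$$
The form does not couple $\mathcal K_+$ with $\mathcal K_-$. If $A_\pm$ denote the compressions of $A$ to $\mathcal K_\pm$, it follows that $A-(A_+\oplus A_-\oplus0)$ has rank at most two.

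**Each half is a string.** For $t\ge0$, put
$$x=e^t-1,\qquad w(x)=1-e^{-t}\big(u(t)+u'(t)\big),\qquad d\tilde\upsilon(x)=e^{-t}d\upsilon(t).$$
The string with coefficients $w$ and $\tilde\upsilon$ satisfies (3) with $\kappa=\frac12$, $\eta=1$ and $c=0$. Indeed, $q=1-u-u'\in L^2$, and $\nu$ is the restriction of $\upsilon$ to $[0,\infty)$.

Let $(Uf)(x)=e^{t/2}f(t)$, acting on each component. For $f,h\in H^1_0(0,\infty)$,
$$\int\frac{d(Uf)}{dx}\frac{d(Uh)}{dx}\,dx=\int\big(f'+\tfrac12f\big)\big(h'+\tfrac12h\big)dt=\int\big(f'h'+\tfrac14fh\big)dt .$$
Also $\int Uf\,Uh\,d\tilde\upsilon=\int fh\,d\upsilon$ for $f,h\in L^2([0,\infty);\upsilon)$. Compactly supported functions are dense in $\dot H^1_0$, so $U$ is unitary from $\mathcal K_+$ onto the space $\mathcal H$ of the string.

Now let $g_1,h\in H^1_0(0,\infty)$ with $h$ compactly supported, and put $\phi=g_1h$. Since $\phi(0)=0$,
$$\omega(Ug_1\,Uh)=-\int w\,(e^t\phi)'\,dt=\int(u+u')(\phi+\phi')\,dt=\int(u\phi+u'\phi')\,dt .$$
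Comparing with (2), we see that $(U\mathbf f,U\mathbf g)\in T$ if and only if $\mathbf f=A_+\mathbf g$. So $A_+^{-1}$ is unitarily equivalent to $T$.

**Conclusion.** Apply Theorem 1 and the map $\lambda\mapsto1/\lambda$. We find that $\sigma_{\rm ess}(A_+)=[0,4]$, and that the absolutely continuous part of $A_+$ is unitarily equivalent to multiplication by the variable in $L^2(0,4)$. The reflection $t\mapsto-t$ gives the same for $A_-$.

A self-adjoint perturbation of finite rank preserves the essential spectrum (Weyl). It also preserves the absolutely continuous part up to unitary equivalence (Kato–Rosenblum); see [8, Theorems IV.5.35 and X.4.4]. Hence $\sigma_{\rm ess}(A)=[0,4]$, and the absolutely continuous part of $A$ consists of two copies of that multiplication operator. Passing to $A^{-1}$ proves the theorem. ∎

## 6. Further models

This section is not needed for Theorems 1 and 2. Write $d\upsilon=\rho^2dx+d\upsilon_{\rm sing}$, with $\rho\ge0$ and $\upsilon_{\rm sing}$ singular.

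**Theorem 5.** *Let $\kappa\ge0$, $\beta>0$ and $c,\eta\in\mathbb R$. With $s$ and $w_0$ as before, suppose that*
$$\int_0^\infty\big[(w-w_0)^2+(\rho-\beta/s)^2\big]s\,dx+\int_{[0,\infty)}s\,d\upsilon_{\rm sing}<\infty .$$
*Then the conclusions of Theorem 1 hold with $\Sigma=\{\lambda\in\mathbb R:\beta^2\lambda^2+\eta\lambda\ge\kappa^2\}$.*

The case $\eta=0$ is [7, Theorems 3.1 and 3.2].

*Proof.* Put $r=s\rho-\beta\in L^2(dt)$, and now let $d\nu=s\,d\upsilon_{\rm sing}$. The bracket in (8) gains the term $z(\beta+r)^2$. On $\Omega=\mathbb C\setminus\Sigma$, take
$$k=\sqrt{\beta^2z^2+\eta z-\kappa^2}\quad(\operatorname{Im}k>0),\qquad n_0=\frac{\eta+\beta^2z}{\kappa-ik}.$$
This is possible because, for $a\ge0$, the equation $\beta^2z^2+\eta z-\kappa^2=a$ has only real roots, and they lie in $\Sigma$. In place of (4) we have
$$zn_0=\kappa+ik,\qquad \eta-2\kappa n_0+z(n_0^2+\beta^2)=0 .$$
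The imaginary part of the second equation is $2v_0\operatorname{Im}k=y(|n_0|^2+\beta^2)$, so $v_0>0$ on $\mathbb C_+$. The first equation then gives $v_0(\lambda+i0)=|k|/|\lambda|>0$ at all but finitely many points of $\Sigma$.

In Lemma 4, the term $b$ gains $zK(2\beta r+r^2)$, which is uniformly small in $L^2(I)$ for large $t_0$. The integral $\int|f|^2d\upsilon$ gains $\int(\beta+r)^2|f|^2s^{-1}dt$, which is finite. So the lemma still holds.

In Section 4, add $z\int r^2dt$ to the right side of (11), and take this as the definition of $F$. In (12), $\gamma/v$ gains $y\big((\beta+r)^2/v-\beta^2/v_0\big)$. Identity (13), with the real numbers $\beta+r$ and $\beta$ in place of $N$ and $n_0$, gives
$$r^2\ge(v-v_0)\Big(\frac{(\beta+r)^2}{v}-\frac{\beta^2}{v_0}\Big).$$
So (14) holds with $p^2+r^2$ in place of $p^2$. Step 3 and the proof of Theorem 1 now apply as before. ∎
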